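\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{defi}[theo]{Definition}
\newenvironment{lproof}{\emph{Proof of Lemma.}}{\qed\par\medskip}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\p}{\mf{p}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Berger criterion for parabolic geometries, and the holonomy of free $n$-distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper proves an algebraic criterion that a reductive holonomy reduction must satisfy if the homogeneous model is to have curved normal deformations preserving it. The criterion holds for every parabolic geometry whose complexified Lie algebra is simple, with or without torsion. When it fails, a geometry with that reduction is flat as soon as its curvature vanishes to a fixed finite order at one point. For free $n$-distributions, a matching construction classifies the split simple holonomy algebras of rank at least two that occur near the model, for all $n\geq 8$. They are those in which a long root vector has square zero, and they include every type except $E_8$. There is also an infinite family of irreducible holonomy groups, among them $G_2'\times G_2'\subset SO(25,24)$.
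\end{abstract}

\tableofcontents

\section{Introduction}

A rank $n$ subbundle $H\subset TM$ is a \emph{free $n$-distribution} when the bracket of vector fields identifies $\wedge^2H$ with $TM/H$. Such a structure has a canonical normal Tractor connection, with holonomy in $SO(n+1,n)$. The basic question is which subgroups occur.

Armstrong \cite{A1} described the geometry of reductions preserving a subbundle, and of the reductions to $G_2'$, $SO(4,2)$ and $SO(3,3)$ when $n=3$. For $n\geq4$ the fundamental invariant is a torsion (see also \cite{DS}), and the examples constructed in \cite{A1} and \cite[Theorem A.1]{A2} have abelian holonomy. We know of no earlier classification in these ranks, and of no example of a proper irreducible holonomy group.

The same question can be asked of any parabolic geometry. The geometric meaning of a reduction is understood in general \cite{CGH}. The classification results for conformal and projective structures in \cite{A3,A4,CGGH}, however, pass to a torsion-free connection on a cone or an ambient space, where Berger's method applies. That route is closed to geometries with torsion. The lack of an analogue of Berger's criteria was pointed out, already for conformal structures, in \cite{ADL}.

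We give such a criterion near the homogeneous model. Each component of the harmonic curvature determines an abelian subalgebra $\mf{z}_w\subset\g_\C$. A simple subalgebra is \emph{admissible} if its long root vectors are conjugate into one of these. Theorem \ref{rigid} shows that, to leading order, only the admissible ideals of a reductive holonomy algebra can carry curvature. If there are none, the model is isolated among normal geometries with that reduction, and any such geometry is flat once a fixed finite jet of its curvature vanishes somewhere.

The proof uses translation functors \cite{Jan} to turn the linearised curvature into a section of a Cartan product. This section plays the role of the $W$-tractor of conformal geometry \cite{Gov}. An eigenvalue estimate then takes the place of a case by case computation of spaces of curvature tensors.

Theorem \ref{exist} constructs geometries with prescribed holonomy. For free $n$-distributions the two conditions almost coincide. The necessary one asks for elements of square zero and rank at most $n-1$, and the sufficient one for generators of square zero and rank at most $n-2$. This gives the classification of split simple holonomy algebras in Theorem \ref{simple}. It also shows that all tensor products of two or more standard representations of $G_2'$ and of the groups $SO(k+1,k)_0$, $k\geq2$, are irreducible holonomy groups (Theorem \ref{irred}). Already $G_2'\times G_2'$ on $\R^{49}$ is not the holonomy of any torsion-free affine connection \cite{MS}.

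Two limits should be stated. The criterion does not exclude geometries that are everywhere far from the model. And our examples are smooth, not analytic: their local holonomy is abelian.

\section{Parabolic geometries with reduced holonomy}

\subsection{Homogeneous model}

We follow \cite{CS}. Let $G$ be a real Lie group with $\g_\C$ simple, and $P$ a parabolic subgroup, with grading
\[
\g=\g_{-k}\oplus\dots\oplus\g_k=\g_-\oplus\g_0\oplus\p_+ .
\]
The model $X=G/P$ is taken to be connected, of dimension at least two, with base point $o$. We identify $N=\exp\g_-$ with its open orbit through $o$. The Killing form $\la\,,\ra$ identifies $T_o^*X$ with $\p_+$. The vector field on $X$ generated by $\xi\in\g$ is written $\xi_X$.

Fix a Cartan subalgebra inside $(\g_0)_\C$. In order to work with highest weights, we order the roots so that \emph{the roots of $\g_-$ are positive}. Let $\theta$ be the highest root and $\rho$ the half sum of the positive roots, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$. The simple module of highest weight $\lambda$ is $L(\lambda)$, written $V_\lambda$ when it is finite dimensional.

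\subsection{Cartan connection}

Let $\phi:M\to X$ be a smooth map and $A\in\Omega^1(M,\g)$. On the $P$-bundle $\{(x,g):gP=\phi(x)\}$, the form $g^{-1}dg+\Ad(g^{-1})A$ is a Cartan connection exactly when
\[
\Theta:TM\to\phi^*TX,\qquad \Theta(v)=d\phi(v)+A(v)_X,
\]
is an isomorphism. Every Cartan geometry of type $(G,P)$ is locally given by such a pair $(\phi,A)$. Its Tractor connection is $d+A$, with curvature $F=dA+\frac12[A,A]$. A gauge transformation $u:M\to G$ replaces the pair by $(u^{-1}\phi,\ \Ad(u^{-1})A+u^{-1}du)$. The model is $(\id,0)$.

For a subalgebra $\h\subset\g$, let $G_\h$ be the corresponding connected Lie subgroup. A geometry has \emph{holonomy in $\h$} if its holonomy algebra is conjugate into $\h$. We may then locally take $A\in\Omega^1(M,\h)$.

\begin{defi}[Normality and regularity]
The codifferential on $\wedge^2\p_+\otimes\g$ is
\begin{equation}\label{codiff}
\partial^*(Z\wedge Z'\otimes\xi)=Z\otimes[Z',\xi]-Z'\otimes[Z,\xi]-[Z,Z']\otimes\xi .
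\end{equation}
It extends $G$-equivariantly to $\wedge^2T^*X\otimes\g$. The geometry is \emph{normal} if $\kappa=(\Theta^{-1})^*F$ satisfies $\partial^*\kappa=0$, and \emph{regular} if $\kappa$ has positive homogeneity.
\end{defi}

\subsection{Harmonic curvature}

The \emph{inversions} of a Weyl group element $w$ are the positive roots $\gamma$ with $w^{-1}\gamma<0$. Let $W_2$ be the set of elements of length two whose inversions are roots of $\g_-$. By Kostant's theorem \cite{K61}, it indexes the components of the complexified harmonic curvature. Each $w\in W_2$ is a product $s_\alpha s_\beta$ of simple reflections, with inversions $\alpha$ and $s_\alpha\beta$.

Let $\mu_w$ be the sum of the fundamental weights $\omega_\gamma$ over the simple roots $\gamma$ with $w\gamma<0$. So $\mu_w=\omega_\beta$, unless $\alpha\perp\beta$, when $\mu_w=\omega_\alpha+\omega_\beta$. Let $\mf{z}_w\subset\g_\C$ be the sum of the root spaces of the roots $\gamma$ with
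\[
\la\gamma,\mu_w\ra=\la\theta,\mu_w\ra .
\]

\begin{defi}[Admissibility]
A simple subalgebra of $\g_\C$ is \emph{admissible} if one of its long root vectors is conjugate, under the adjoint group, into some $\mf{z}_w$ with $w\in W_2$.
\end{defi}

We call $\h\subset\g$ \emph{reductive} if it acts completely reducibly on $\g$. Then $\h_\C$ is the sum of simple ideals and of a centre consisting of semisimple elements. Let $\h^a$ be the sum of the admissible simple ideals of $\h_\C$. Let $\Pi$ be the projection of $\h_\C$ along $\h^a$ onto the sum of the centre and the other simple ideals.

\subsection{Central characters}

Let $\mc{Z}$ be the centre of the enveloping algebra of $\g_\C$, and $\chi_\lambda$ its character on $L(\lambda)$. The Casimir element $C\in\mc{Z}$ has
\[
\chi_\lambda(C)=c(\lambda)=|\lambda+\rho|^2-|\rho|^2 .
\]
We say that a module has \emph{character} $\chi_\lambda$ if a power of $\ker\chi_\lambda$ annihilates it. In a finite direct sum of modules with distinct characters, the projections are given by elements of $\mc{Z}$. We shall use three known results.

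\begin{enumerate}
\item[(a)] If $\mc{M}$ has character $\chi_\lambda$ and $E$ is finite dimensional, then $\mc{M}\otimes E$ is a direct sum of modules with characters $\chi_{\lambda+\nu}$, for $\nu$ among the weights of $E$ (Kostant \cite{K75}).
\item[(b)] Let $-\sigma$ be the sum of a set $\Phi$ of positive roots, and $\nu$ a weight of $V_\lambda$. Then $c(\sigma+\nu)\leq c(\lambda)$. Equality forces $\Phi$ to be the set of inversions of some $w$, and then $\sigma=w\cdot0$ (Kostant \cite[\S5]{K61}).
\item[(c)] Let $\mu=\sum_{\gamma\in D}\omega_\gamma$ for a set $D$ of simple roots. Then $L(w\cdot0)\otimes V_\mu^*$ has a non-zero summand of character $\chi_{-\mu}$ if and only if $w\gamma<0$ for all $\gamma\in D$ (translation to a wall: Jantzen \cite{Jan}, see \cite[\S7.9]{Hum}).
\end{enumerate}

\section{Rigidity}

\begin{theo}\label{rigid}
There is an integer $\ell\geq1$, depending only on $(\g,\p)$, such that the following hold for every reductive $\h\subset\g$ with $\h^a=0$.
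\begin{enumerate}
\item A normal geometry on a connected manifold, with holonomy in $\h$, is flat if the $4\ell$-jet of its curvature vanishes at one point.
\item Let $U\subset X$ be open and connected, and $B\subset U$ a closed coordinate ball. There is an $\epsilon>0$ such that every normal geometry $(\id,A)$ with $A\in\Omega^1(U,\h)$ and $\|A\|_{C^{4\ell}(B)}<\epsilon$ is flat.
\end{enumerate}
For an arbitrary reductive $\h$:
\begin{enumerate}
\setcounter{enumi}{2}
\item Let $(\phi_t,A_t)$ be a smooth family of normal geometries with $A_t\in\Omega^1(M,\h)$. If $F_t=O(t^j)$ for some $j\geq1$, then $\Pi F_t=O(t^{2j})$. So the leading term of the curvature takes values in $\h^a$.
\end{enumerate}
\end{theo}

We call a subalgebra \emph{rigid} if it has properties 1 and 2. The rest of this section proves the theorem.

On the model, the curvature of an infinitesimal normal deformation satisfies $dF=0$ and $\partial^*F=0$; see \cite{Cap}. The main step is to show that these equations force $\Pi F=0$, by an identity that can be applied to the non-linear problem.

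\begin{prop}\label{linear}
Let $\h$ be reductive. There is a linear differential operator $\mc{L}$ on $N$, of order at most some $\ell\geq 1$ depending only on $(\g,\p)$, such that
\[
\Pi F=\mc{L}(dF,\partial^*F)
\]
for every $\h_\C$-valued two-form $F$ on an open subset of $N$.
\end{prop}

\subsection{Cartan products}

The \emph{Cartan product} is the unique copy of $V_{\mu+\theta}$ in $V_\mu\otimes\g_\C$. The following lemma is the only place where the structure of $\h$ is used. (For the related question of decomposable tensors in Cartan products, see \cite{Baur}.)

\begin{lemm}\label{cartan}
For $\h$ reductive and $\mu=\mu_w$,
\[
V_{\mu+\theta}\cap(V_\mu\otimes\h_\C)\subset V_\mu\otimes\h^a .
\]
\end{lemm}

\begin{lproof}
Enlarge the centre of $\h_\C$ to a maximal toral subalgebra of the centraliser of $[\h_\C,\h_\C]$. This does not change $\h^a$, and makes the Killing form non-degenerate on $\h_\C$. So $\g_\C=\h_\C\oplus\mf{m}$ orthogonally, with $[\h_\C,\mf{m}]\subset\mf{m}$.

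For dual bases $(\eta_j)$, $(\eta^j)$ of $\g_\C$, the operator $\Omega=\sum\eta_j\otimes\ad\eta^j$ acts on $V_{\mu+\theta}$ as the scalar $\la\mu,\theta\ra>0$. Split it as $\Omega_\h+\Omega_{\mf m}$. The second term maps $V_\mu\otimes\h_\C$ into $V_\mu\otimes\mf{m}$. So any $W$ in the intersection satisfies
\[
\Omega_\h W=\la\mu,\theta\ra W .
\]
Now $\Omega_\h$ preserves $V_\mu\otimes\mf{l}$ for every ideal $\mf{l}$ of $\h_\C$, and vanishes there if $\mf{l}$ is the centre. It remains to show that a simple ideal $\mf{l}$ is admissible if $\la\mu,\theta\ra$ is an eigenvalue on $V_\mu\otimes\mf{l}$.

Let $(e,x,f)$ be the $\mf{sl}(2)$-triple of the highest root of $\mf{l}$. Let $E\subset V_\mu$ be an irreducible $\mf{l}$-submodule, of highest weight $\lambda$. On $E\otimes\mf{l}$, the operator $2\Omega_\h$ differs by a constant from the Casimir operator of $\mf{l}$. So its eigenvalues are real, and the largest is attained on the product of the highest weight vectors. That eigenvalue is $2\lambda(x)/\la x,x\ra$.

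Conjugate the triple so that its $\mf{su}(2)$ lies in the standard compact form of $\g_\C$, and so that $x$ is dominant. Then $f=e^*$, where $-(\cdot)^*$ is the compact conjugation. The root spaces are orthogonal for the norm $|\eta|^2=\la\eta,\eta^*\ra$. Write $e=\sum e_\gamma$ as a sum of root vectors. From $x=[e,e^*]$ and the invariance of the Killing form,
\[
\la x,x\ra=2|e|^2,\qquad \lambda(x)\leq\mu(x)=\sum_\gamma\la\mu,\gamma\ra\,|e_\gamma|^2 .
\]
Hence $2\lambda(x)/\la x,x\ra\leq\la\mu,\theta\ra$, and equality forces $e\in\mf{z}_w$.
\end{lproof}

\subsection{Translation of two-forms}

Let $\mc{F}$ be the space of complex two-forms on an open subset of $N$. It is a $\g$-module, with $\xi$ acting by minus the Lie derivative,
\[
l_\xi=d\,i_\xi+i_\xi d,\qquad i_\xi=-\iota_{\xi_X}.
\]
Elements of $\mc{Z}$ act by differential operators on $\mc{F}$ and on its tensor products with finite dimensional modules. The next identity is a form of the relation between the Casimir operator and the twisted de Rham complex found by \v{C}ap and Sou\v{c}ek \cite{CSo}.

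\begin{lemm}\label{casimir}
There is a linear differential operator $\delta$ such that
\[
(C-c(\theta))F=2\,d\partial^*F+\delta\,dF\qquad\text{for all }F\in\mc{F}\otimes\g_\C .
\]
\end{lemm}

\begin{lproof}
On $\g$-valued forms put $\delta=\sum_j i_{\eta_j}(l_{\eta^j}+2\ad\eta^j)$. The factor in brackets commutes with $d$, so
\[
d\delta+\delta d=\sum_j l_{\eta_j}(l_{\eta^j}+2\ad\eta^j)=C-c(\theta).
\]
We need $\delta=2\partial^*$ on two-forms, and by equivariance it is enough to check this at $o$. Choose the basis adapted to the grading. Only the terms with $\eta_j\in\g_-$ contribute at $o$. For these, $\eta^j$ lies in $\p_+$, and $l_{\eta^j}$ acts at $o$ by the adjoint action on $\wedge^2\p_+$. On $Z\wedge Z'\otimes\xi$, the terms in $\ad\eta^j$ give
\[
2Z\otimes[Z',\xi]-2Z'\otimes[Z,\xi].
\]
The terms in $l_{\eta^j}$ give $-2[Z,Z']\otimes\xi$, since $\ad Z$ and $\ad Z'$ are trace-free on $\p_+$. The sum is twice (\ref{codiff}).
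\end{lproof}

On the sections of the homogeneous bundle induced by an irreducible $\p$-module of highest weight $\sigma$, the algebra $\mc{Z}$ acts by $\chi_\sigma$; this is the standard duality between jets and generalised Verma modules. Filtering $\wedge^2\p_+$, we see that $\mc{F}$ is a finite sum of modules with characters $\chi_\sigma$, for $\sigma$ among the weights of $\wedge^2\p_+$. Let $\pi_0\in\mc{Z}$ act as the projection onto the summand of character $\chi_0$.

For $w\in W_2$ and $\mu=\mu_w$, let $\mc{M}_w$ be the summand of $\mc{F}\otimes V_\mu^*$ of character $\chi_{-\mu}$, and let $\pi_w\in\mc{Z}$ act as the projection onto it. Both $\pi_0$ and $\pi_w$ can be chosen independently of the open set. With dual bases $(v_j)$, $(v^j)$ of $V_\mu$ and $V_\mu^*$, define
\[
S_w:\mc{F}\to\mc{M}_w\otimes V_\mu,\qquad S_wf=\sum_j\pi_w(f\otimes v^j)\otimes v_j .
\]
This is a $\g$-equivariant differential operator.

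\begin{lemm}\label{inverse}
The operator $\mc{D}f=\big((1-\pi_0)f,\ (S_wf)_{w\in W_2}\big)$ has a left inverse that is a differential operator.
\end{lemm}

\begin{lproof}
We first show that $\mc{D}f=0$ has no non-zero formal power series solution at $o$. Write forms in a left-invariant coframe on $N$, with exponential coordinates. The grading element acts diagonally on polynomial forms, with finite dimensional eigenspaces and eigenvalues bounded below. The action of $\g_-$ lowers these eigenvalues. By equivariance, the formal solutions are a $\g$-module, and the homogeneous components of a solution are solutions.

Suppose there is a non-zero solution. The homogeneous solutions of least degree then form a finite dimensional $\g_0$-module killed by $\g_-$. So there is a left-invariant solution $f$ that is a highest weight vector for $\g_\C$. Its weight $\sigma$ is a weight of $\wedge^2\p_+$. Since $\pi_0f=f$, we have $c(\sigma)=0$. By (b) with $\lambda=0$, this gives $\sigma=w\cdot0$ for some $w\in W_2$.

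Let $\mc{N}$ be the module generated by $f$, and $\mu=\mu_w$. The equation $S_wf=0$ says that $\pi_w$ kills $f\otimes V_\mu^*$. This subspace generates $\mc{N}\otimes V_\mu^*$, which therefore has no summand of character $\chi_{-\mu}$. Neither does its quotient $L(w\cdot0)\otimes V_\mu^*$, contradicting (c).

Formal series are the full dual of the space of linear functionals on finite jets at $o$. We have shown that the functionals factoring through a finite jet of $\mc{D}f$ have zero annihilator, so every functional factors in this way. In particular $f(o)$ is a fixed linear function of a finite jet of $\mc{D}f$ at $o$. Translating this identity by $N$ gives the left inverse.
\end{lproof}

\begin{proof}[Proof of Proposition \ref{linear}]
For a linear differential expression $R(F)$, write $R(F)\equiv0$ if it equals a differential operator applied to $(dF,\partial^*F)$.

Suppose that $R$ is an equivariant differential operator from $\mc{F}\otimes\g_\C$ to a finite sum of modules with characters $\chi_\lambda$, all having $c(\lambda)\neq c(\theta)$. On the target, $C-c(\theta)$ has an inverse $q(C)$ with $q$ a polynomial. So by Lemma \ref{casimir},
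\[
R(F)=q(C)\,R\big((C-c(\theta))F\big)\equiv0 .
\]
We apply this twice.

By (a), the characters of $(1-\pi_0)\mc{F}\otimes\g_\C$ are of the form $\chi_{\sigma+\nu}$. Here $\nu$ is a weight of $\g_\C$, and $\sigma$ is a weight of $\wedge^2\p_+$ with $\chi_\sigma\neq\chi_0$. By (b), $c(\sigma+\nu)<c(\theta)$. Hence
\begin{equation}\label{one}
((1-\pi_0)\otimes1)F\equiv0 .
\end{equation}

Next let $\mu=\mu_w$, and let $Q$ be the equivariant projection of $V_\mu\otimes\g_\C$ with kernel $V_{\mu+\theta}$. Every weight $\nu$ of the image of $Q$ has $|\nu|<|\mu+\theta|$. Since $\rho-\mu$ is dominant, it also has $\la\rho-\mu,\nu\ra\leq\la\rho-\mu,\mu+\theta\ra$. Together these give
\[
|\rho-\mu+\nu|<|\rho+\theta| .
\]
By (a), all Casimir eigenvalues on $\mc{M}_w\otimes\operatorname{im}Q$ are less than $c(\theta)$. Hence
\begin{equation}\label{two}
Q\,(S_w\otimes1)F\equiv0 .
\end{equation}

Now let $F$ take values in $\h_\C$. Then $(S_w\otimes1)F$ lies in $\mc{M}_w\otimes V_\mu\otimes\h_\C$. By Lemma \ref{cartan}, the map $1\otimes\Pi$ on $V_\mu\otimes\h_\C$ factors through $Q$. So (\ref{one}) and (\ref{two}) give $(\mc{D}\otimes1)\Pi F\equiv0$. Lemma \ref{inverse}, applied to each component, gives $\Pi F\equiv0$.

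The only operators in this argument that depend on $\h$ are constant linear maps. So the order of $\mc{L}$ is bounded independently of $\h$.
\end{proof}

\subsection{The non-linear equation}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $(\phi,A)$ be normal, with $A$ taking values in $\h$. Choose coordinates $y$ centred at a point, and pass to the radial gauge by parallel transport along rays. Then $A$ still takes values in $\h$, and
\begin{equation}\label{radial}
A_y=\int_0^1 s\,F_{sy}(y,\cdot)\,ds .
\end{equation}
At the origin $A=0$, so $d\phi=\Theta$ is invertible there. After replacing $\h$ by a conjugate and shrinking the chart, $\phi$ is a diffeomorphism onto an open subset of $N$. We use it to pull back $\partial^*$ and $\mc{L}$.

Now $\Theta-\id$ is linear in $A$. Normality gives
\[
\partial^*F=\partial^*\big(F-(\Theta^{-1})^*F\big)=b(A,F),
\]
where $b$ is bilinear, with coefficients depending smoothly on the point and on $\Theta^{-1}$. The Bianchi identity is $dF=-[A,F]$. So Proposition \ref{linear} gives
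\begin{equation}\label{quad}
\Pi F=\mc{L}\big(-[A,F],\ b(A,F)\big).
\end{equation}
In a family with $F_t=O(t^j)$, equation (\ref{radial}) gives $A_t=O(t^j)$. Since $\Pi$ commutes with $G_\h$-valued gauge transformations, (\ref{quad}) proves part 3.

Assume now that $\h^a=0$, so $\Pi F=F$. Let $\|\cdot\|_{j,r}$ be the $C^j$ norm on the ball of small radius $r\leq1$. Equations (\ref{radial}) and (\ref{quad}) give
\[
\|F\|_{0,r}\leq K_1\|A\|_{\ell,r}\|F\|_{\ell,r}\leq K_2\|F\|_{\ell,r}^2 .
\]
The interpolation inequality $\|\cdot\|_{\ell,1}^2\leq K_3\|\cdot\|_{0,1}\|\cdot\|_{2\ell,1}$ on the unit ball, rescaled, turns this into
\begin{equation}\label{gap}
\|F\|_{0,r}\leq K\,r^{-2\ell}\,\|F\|_{2\ell,r}\,\|F\|_{0,r}.
\end{equation}
The constant $K$ is independent of $r$. It depends on the geometry only through bounds for $\phi$ in $C^{\ell+1}$, for $A$ in $C^\ell$, and for $(d\phi)^{-1}$ and $\Theta^{-1}$.

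If the $4\ell$-jet of $F$ vanishes at the origin, then $\|F\|_{2\ell,r}=O(r^{2\ell+1})$. For small $r$, (\ref{gap}) then forces $F=0$ on the ball. So the set where the $4\ell$-jet vanishes is open as well as closed, which proves part 1.

For part 2, fix a small ball inside $B$ and inside a translate of $N$. The transformation to the radial gauge solves a linear differential equation along rays, so it is $O(\epsilon)$-close to the identity in $C^{4\ell}$. In the new gauge, $\phi-\id$ is $O(\epsilon)$ in $C^{4\ell}$, and $A$ and $F$ are $O(\epsilon)$ in $C^{4\ell-1}$. Hence $K$ is uniform, and for small $\epsilon$ the inequality (\ref{gap}) forces $F=0$ on that ball. Part 1 then gives flatness on $U$.
\end{proof}

\section{Plane waves}

\begin{defi}[Flexibility]
A non-zero subalgebra $\h\subset\g$ is \emph{flexible} if there are a connected open set $M\subset X$ and a form $A\in\Omega^1(M,\h)$, vanishing on a non-empty open set, with the following property. For all small $t\neq0$, the pair $(\id,tA)$ is a regular normal geometry with holonomy group exactly $G_\h$.
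\end{defi}

An algebra with a flexible subalgebra has neither of the two properties defining rigidity.

Let $\g$ be split, with a split Cartan subalgebra, and let $w=s_\alpha s_\beta\in W_2$. Choose root vectors $Z,Z'\in\p_+$ for the roots $-\alpha$ and $-s_\alpha\beta$. If their degrees add up to more than the depth $k$ of the grading, put
\[
\mf{a}_w=\{\xi\in\g_{-k}\ :\ [Z,\xi]=[Z',\xi]=0\}.
\]
Otherwise put $\mf{a}_w=0$.

\begin{theo}\label{exist}
Let $\g$ be split. Every non-zero subalgebra generated by $G$-conjugates of elements of the spaces $\mf{a}_w$ is flexible.
\end{theo}

Each generator will be carried by a wave with an arbitrary profile. Waves of constant profile include Armstrong's example \cite[\S4]{A1}, and are closely related to the homogeneous models of Kruglikov and The \cite{KT}. Prescribing holonomy by putting curvature in separate regions is classical for unconstrained connections \cite{HO}. The point here is that normality can be kept.

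Let $\vartheta$ and $\vartheta'$ be the left-invariant one-forms on $N$ equal to $Z$ and $Z'$ at $o$. Since $\alpha$ is simple, $\vartheta=dy$ for a function $y$ that is linear in exponential coordinates.

\begin{lemm}\label{wave}
For every smooth function $u$, the form $u(y)\,\vartheta\wedge\vartheta'$ is closed. If $a$ is a primitive and $\xi\in\mf{a}_w$, then $(\id,a\otimes\xi)$ is a regular normal geometry wherever $1+a(\xi_X)\neq0$.
\end{lemm}

\begin{lproof}
If $s_\alpha\beta$ is a sum of two positive roots, one of them is an inversion of $w$, and so is $\alpha$. By the Maurer--Cartan equation, $d\vartheta'$ is therefore divisible by $\vartheta$. This gives closedness.

We may assume $\xi\neq0$. The curvature is $F=u(y)\,\vartheta\wedge\vartheta'\otimes\xi$, and $\Theta(v)=v+a(v)\xi_X$ is invertible under the stated condition. As $\xi$ is central in $\g_-$, the field $\xi_X$ is left-invariant on $N$. Commuting nilpotent elements are orthogonal, so $\vartheta(\xi_X)=\vartheta'(\xi_X)=0$. Hence $\kappa=(\Theta^{-1})^*F=F$.

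Since $N$ fixes $\xi$, translating $\kappa$ back to $o$ gives $u(y)\,Z\wedge Z'\otimes\xi$. This has positive homogeneity by the definition of $\mf{a}_w$. Finally $[Z,Z']=0$, because otherwise $\alpha+s_\alpha\beta$ would be a third inversion of $w$. So all three terms of (\ref{codiff}) vanish.
\end{lproof}

\begin{proof}[Proof of Theorem \ref{exist}]
Choose finitely many generators $\Ad(g_i)\xi_i$ of $\h$, with $\xi_i\in\mf{a}_{w_i}$. We may multiply $g_i$ on the right by elements of $N$, so we can assume that the points $g_io$ are distinct. Take a closed ball $B\subset N$ about $o$, in exponential coordinates, so small that the sets $g_iB$ are disjoint.

Let $u$ vanish on $(-\infty,0]$ and be positive on $(0,\infty)$. Let $y_i$ be the function belonging to $w_i$, and $a_i$ the primitive in Lemma \ref{wave} given by radial integration from $o$. It vanishes on $\{y_i\leq0\}$. Remove a closed hemisphere from the boundary of each ball:
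\[
M=X\setminus\bigcup_i g_i\big(\partial B\cap\{y_i\geq0\}\big).
\]
This set is open and connected. Define $A$ to be the translate of $a_i\otimes\xi_i$ by $g_i$ in the interior of $g_iB$, and zero elsewhere. It vanishes near the remaining part of each boundary, so it is smooth on $M$. The functions $a_i((\xi_i)_X)$ are bounded on $B$. So by Lemma \ref{wave}, $(\id,tA)$ is regular and normal for small $t$.

The form $A$ is globally defined and takes values in $\h$, so the holonomy group lies in $G_\h$. Take a base point outside the balls. It can be joined to each $g_io$ by a path along which $A=0$. A loop in the $i$-th ball has holonomy
\[
\exp\Big(-t\,\big(\textstyle\oint a_i\big)\Ad(g_i)\xi_i\Big),
\]
and the integrals fill an interval around zero, as $da_i\neq0$. For $t\neq0$, the holonomy group therefore contains the one-parameter groups of all the generators. So it equals $G_\h$.
\end{proof}

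\begin{rem}
Restricting to a thin neighbourhood of a tree made of the connecting paths gives the same holonomy group on a contractible manifold.
\end{rem}

\section{Free $n$-distributions}

Let $n\geq4$, $V=\R^{n+1,n}$ and $G=SO(V)$, so that $\g=\wedge^2V$. Take a weight basis $e_{\pm1},\dots,e_{\pm n},e_0$, with weights $\pm\varepsilon_i$ and $0$. Let $P$ be the stabiliser of the span of $e_{-1},\dots,e_{-n}$. Regular normal geometries of this type are equivalent to free $n$-distributions \cite{CS}. For a pair $(\phi,A)$, the distribution is the preimage under $\Theta$ of that of the model.

\begin{theo}\label{free}
Let $\h\subset\mf{so}(n+1,n)$ be a non-zero subalgebra, with $n\geq4$.
\begin{enumerate}
\item If $\h$ is generated by endomorphisms of $V$ of square zero and rank at most $n-2$, it is flexible. In particular, $G_\h$ is the Tractor holonomy group of a free $n$-distribution.
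\item If $\h$ is reductive, it is rigid unless some simple ideal of $\h_\C$ has a long root vector of square zero and rank at most $n-1$.
\end{enumerate}
\end{theo}

\begin{proof}
The set $W_2$ has one element, given by
\[
\alpha=\varepsilon_n,\qquad \beta=\varepsilon_{n-1}-\varepsilon_n,\qquad s_\alpha\beta=\varepsilon_{n-1}+\varepsilon_n .
\]
So $\mu_w=\varepsilon_1+\dots+\varepsilon_{n-1}$. The vectors $Z=e_0\wedge e_{-n}$ and $Z'=e_{-(n-1)}\wedge e_{-n}$ have degrees $1$ and $2$, and the depth is $2$. Thus
\[
\mf{z}_w=\wedge^2\operatorname{span}_\C(e_1,\dots,e_{n-1}),\qquad
\mf{a}_w\supset\wedge^2\operatorname{span}_\R(e_1,\dots,e_{n-2}).
\]
A skew endomorphism has square zero exactly when its image $I$ is isotropic, and it then lies in $\wedge^2I$. Isotropic subspaces of equal dimension are conjugate under $G$. The two claims now follow from Theorems \ref{exist} and \ref{rigid}.
\end{proof}

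Skew endomorphisms have even rank, so the two bounds agree when $n$ is even.

The waves are explicit. The model distribution is the common kernel of the forms $\vartheta^{ij}=dx^{ij}-\frac12(x^idx^j-x^jdx^i)$. A wave replaces these by
\[
\vartheta^{ij}+\xi^{ij}\big(v'(x^n)\,\vartheta^{n-1,n}-v(x^n)\,dx^{n-1}\big),\qquad v''=u,
\]
where the skew matrix $\xi$ has entries only in the first $n-2$ rows and columns.

The existence of the preserved subbundles studied in \cite{A1} follows in most signatures.

\begin{cor}
Let $V=V_1\oplus V_2$ be an orthogonal splitting in which both summands contain an isotropic plane. Then $\mf{so}(V_1)\oplus\mf{so}(V_2)$ is flexible.
\end{cor}

\begin{proof}
Each $\mf{so}(V_i)$ is spanned by the bivectors of its isotropic planes. These have square zero and rank $2\leq n-2$.
\end{proof}

This includes the Einstein involutions of \cite{A1}, where $V_1$ has dimension $n$, in every signature $(p,q)$ with $p,q\geq2$.

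\subsection{Simple holonomy}

An irreducible module of a split or complex simple Lie algebra is called \emph{quadratic} if it is non-trivial and a long root vector $e$ acts with $e^2=0$. Such modules are familiar from the theory of quadratic pairs \cite{PS}. The condition says that the highest coroot has only the eigenvalues $0$ and $\pm1$. So the highest weight is a fundamental weight whose node has coefficient one in that coroot. This gives the following list, where $\wedge_0$ denotes the primitive part.

\begin{center}
\begin{tabular}{l|l}
algebra & quadratic modules\\ \hline
$\mf{sl}(k)$ & $\wedge^j$, for $1\leq j\leq k-1$\\
$\mf{sp}(2k)$ & $\wedge^j_0$, for $1\leq j\leq k$\\
$\mf{so}(k)$, $k\geq7$ & vector, and spin or half-spin\\
$\g_2,\ \mf{f}_4,\ \mf{e}_7$ & dimensions $7,\ 26,\ 56$ respectively\\
$\mf{e}_6$ & the two modules of dimension $27$\\
$\mf{e}_8$ & none
\end{tabular}
\end{center}

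\begin{theo}\label{simple}
Let $n\geq8$, and let $\h\subset\mf{so}(n+1,n)$ be split simple of rank at least two. If $V$ is a sum of trivial and quadratic $\h$-modules, then $\h$ is flexible. Otherwise it is rigid.
\end{theo}

\begin{proof}
Let $e\in\h$ be a long root vector. If $V$ is not such a sum, then $e^2\neq0$, and $\h$ is rigid by Theorem \ref{free}.

Suppose $e^2=0$. As $\h$ has rank at least two, $e$ is a long root vector of a subalgebra $\mf{sl}(3)$ or $\mf{sp}(4)$. Under this subalgebra, $V$ is again a sum of trivial and quadratic modules. The quadratic ones have dimension $3$, $4$ or $5$, and $e$ has rank $1$, $1$ or $2$ on them respectively. So
\[
\operatorname{rank}e\leq\tfrac25(2n+1)<n-1,
\]
the last inequality because $n\geq8$. The $G_\h$-conjugates of $e$ span an ideal, hence all of $\h$. So $\h$ is flexible by Theorem \ref{free}.
\end{proof}

\begin{cor}
Every split simple Lie algebra other than $\mf{e}_8$ is the holonomy algebra of a free $n$-distribution, for all large $n$. Every subalgebra of $\mf{so}(n+1,n)$ with complexification $\mf{e}_8$ is rigid.
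\end{cor}

\begin{proof}
For a quadratic module $E$ and $n\geq\dim E+2$, let $V$ be the sum of $E\oplus E^*$ and a trivial module. A long root vector has square zero and rank at most $\dim E$. The second claim holds because $\mf{e}_8$ has no quadratic module.
\end{proof}

\subsection{Irreducible holonomy}

By a \emph{basic factor} we mean $\mf{so}(k+1,k)$ acting on $\R^{k+1,k}$ with $k\geq2$, or the split algebra $\g_2'$ acting on $\R^{4,3}$.

\begin{theo}\label{irred}
\mbox{}
\begin{enumerate}
\item Every tensor product of two or more basic factors is an irreducible flexible subalgebra of $\mf{so}(n+1,n)$, where $2n+1$ is the dimension of the product.
\item Let $n\geq4$ and $n\neq7$. A split semisimple irreducible subalgebra of $\mf{so}(n+1,n)$ is rigid if and only if none of its simple tensor factors is basic.
\end{enumerate}
\end{theo}

\begin{proof}
For a form of signature $(p,q)$, call $p-q$ its excess. The excess is multiplicative under tensor products. So a product of basic factors has signature $(n+1,n)$, and it is irreducible because each factor is absolutely irreducible.

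Suppose $V=V_1\otimes V'$, where $V_1$ is basic of dimension $d$, and $V'$ has dimension $d'$. A long root vector of the basic factor has square zero and rank $2$ on $V_1$, so it has rank $2d'$ on $V$. The inequality $2d'\leq n-2$ is equivalent to $(d-4)d'\geq5$. As $d\geq5$ and $d'$ are odd, it fails only for
\[
(d,d')=(5,1),\ (7,1),\ (5,3),
\]
where $n=2,3,7$ respectively. By Theorem \ref{free}, this proves part 1. It also shows that an algebra as in part 2 with a basic factor has a flexible subalgebra, and so is not rigid.

Conversely, let $\h$ be split semisimple, irreducible and not rigid. Then $V=\bigotimes V_i$ over the simple ideals. Each $V_i$ is self-dual of odd dimension, so it carries an invariant symmetric form. The product of these forms is proportional to the metric, so each has excess $\pm1$. By Theorem \ref{free}, some $V_i$ is quadratic. The self-dual modules of odd dimension in the table are either basic, or of the form $\wedge_0^{2j}\R^{2k}$ for $\mf{sp}(2k,\R)$, with $2\leq 2j\leq k$.

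In the last case, let $J$ be a complex structure on $\R^{2k}$ compatible with the symplectic form. It acts on $\wedge_0^{2j}$ as an involution, and composing the invariant form with it gives a definite form. Up to sign, the excess is therefore the trace of $J$. Since $\det(1+tJ)=(1+t^2)^k$, this trace is
\[
\binom kj-\binom k{j-1}.
\]
This is the number of standard tableaux of shape $(k-j,j)$, which is at least two unless $(k,j)=(2,1)$. That case is the basic factor $\mf{so}(3,2)$.
\end{proof}

The smallest group in part 1 is $SO(3,2)_0\times SO(3,2)_0$, for $n=12$. The group $G_2'\times G_2'$ occurs for $n=24$.

\begin{rem}
If $\h$ has both admissible and non-admissible ideals, part 3 of Theorem \ref{rigid} shows that the latter carry no curvature at leading order. We do not know whether they can appear at higher order. Existence also remains open for admissible real forms without real long root vectors, such as the compact ones.
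\end{rem}

\subsection{Other parabolic geometries}

The computation in Theorem \ref{free} is the same for the other classical geometries below. In each case, $\mf{z}_w$ consists of endomorphisms of the defining representation with square zero and rank at most $r_1$. Every real element of $\g$ with square zero and rank at most $r_0$ is conjugate into some $\mf{a}_w$. The nodes are numbered as in Bourbaki.

\begin{center}
\small
\begin{tabular}{l|l|l|l|l}
geometry & $\g$ & $(\alpha,\beta)$ & $r_1$ & $r_0$\\ \hline
almost spinorial & $\mf{so}(m,m)$, $m\geq5$ & $(m,m-2)$ & $m-2$ & $m-3$\\
almost Lagrangian & $\mf{sp}(2m,\R)$, $m\geq3$ & $(m,m-1)$ & $m-1$ & $m-2$\\
almost Grassmannian & $\mf{sl}(p+q,\R)$, $3\leq p\leq q$ & $(p,p\pm1)$ & $\min(p+1,q-1)$ & $\min(p-1,q-2)$
\end{tabular}
\end{center}

So here too a split simple algebra is rigid unless it acts by trivial and quadratic modules. The rank bound in the proof of Theorem \ref{simple} shows that the split group $E_7\subset Sp(56,\R)$ is an irreducible Tractor holonomy group of an almost Lagrangian structure. Likewise the split groups $E_6\subset SL(27,\R)$ and $F_4\subset SL(26,\R)$ occur for almost Grassmannian structures, of types $(13,14)$ and $(13,13)$.

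For conformal structures of dimension at least five, $\mf{z}_w$ is the highest root space, so admissibility means that a long root vector has square zero and rank two. This holds for $\mf{so}(k)$ with $k\geq5$, $\mf{su}(k)$, $\mf{sp}(k)$, $\g_2$ and $\mf{spin}(7)$ in their usual representations, in agreement with the Ricci-flat part of Berger's list and with \cite{A3}.

\begin{thebibliography}{CGGH}

\bibitem[ADL]{ADL} J.~Alt, A.~J.~Di Scala and T.~Leistner, \emph{Conformal holonomy, symmetric spaces, and skew symmetric torsion}, arXiv:1208.2191.

\bibitem[Ar1]{A1} S.~Armstrong, \emph{Free $n$-distributions: holonomy, sub-Riemannian structures, Fefferman constructions and dual distributions}, arXiv:0706.4441.

\bibitem[Ar2]{A2} S.~Armstrong, \emph{Free $3$-distributions: holonomy, Fefferman constructions and dual distributions}, arXiv:0708.3027.

\bibitem[Ar3]{A3} S.~Armstrong, \emph{Definite signature conformal holonomy: a complete classification}, arXiv:math/0503388.

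\bibitem[Ar4]{A4} S.~Armstrong, \emph{Projective holonomy II: cones and complete classifications}, Ann. Global Anal. Geom. 33 (2008).

\bibitem[Ba]{Baur} K.~Baur, \emph{Cartan components and decomposable tensors}, Transform. Groups 8 (2003).

\bibitem[Ca]{Cap} A.~\v{C}ap, \emph{Infinitesimal automorphisms and deformations of parabolic geometries}, arXiv:math/0508535.

\bibitem[CGGH]{CGGH} A.~\v{C}ap, A.~R.~Gover, C.~R.~Graham and M.~Hammerl, \emph{Conformal holonomy equals ambient holonomy}, arXiv:1504.00914.

\bibitem[CGH]{CGH} A.~\v{C}ap, A.~R.~Gover and M.~Hammerl, \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, Duke Math. J. 163 (2014).

\bibitem[CSl]{CS} A.~\v{C}ap and J.~Slov\'ak, \emph{Parabolic Geometries I}, Math. Surveys Monogr. 154, AMS, 2009.

\bibitem[CSo]{CSo} A.~\v{C}ap and V.~Sou\v{c}ek, \emph{Curved Casimir operators and the BGG machinery}, SIGMA 3 (2007), 111.

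\bibitem[DS]{DS} B.~Doubrov and J.~Slov\'ak, \emph{Inclusions between parabolic geometries}, arXiv:0807.3360.

\bibitem[Go]{Gov} A.~R.~Gover, \emph{Invariant theory and calculus for conformal geometries}, Adv. Math. 163 (2001).

\bibitem[HO]{HO} J.~Hano and H.~Ozeki, \emph{On the holonomy groups of linear connections}, Nagoya Math. J. 10 (1956).

\bibitem[Hu]{Hum} J.~E.~Humphreys, \emph{Representations of Semisimple Lie Algebras in the BGG Category $\mc{O}$}, Grad. Stud. Math. 94, AMS, 2008.

\bibitem[Ja]{Jan} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem[Ko1]{K61} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).

\bibitem[Ko2]{K75} B.~Kostant, \emph{On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. 20 (1975).

\bibitem[KT]{KT} B.~Kruglikov and D.~The, \emph{The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. 723 (2017).

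\bibitem[MS]{MS} S.~Merkulov and L.~Schwachh\"ofer, \emph{Classification of irreducible holonomies of torsion-free affine connections}, Ann. of Math. 150 (1999), with addendum.

\bibitem[PS]{PS} A.~Premet and I.~Suprunenko, \emph{Quadratic modules for Chevalley groups over fields of odd characteristics}, Math. Nachr. 110 (1983).

\end{thebibliography}

\end{document}
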